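\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\AS}{\mathrm{AS}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\tM}{{\widetilde M}}
\newcommand{\tN}{{\widetilde N}}
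\newcommand{\tD}{{\widetilde D}}
\newcommand{\sD}{\mathsf D}
\newcommand{\dd}{\mathbf d}

\title[The higher APS index theorem by functional calculus]
{The higher Atiyah--Patodi--Singer index theorem\\
on Galois coverings by functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 58J20. Secondary: 58J22, 58J28, 19K56.}
\keywords{Galois coverings, group cocycles, rapid decay, finite propagation speed, higher eta invariants.}

\begin{document}

\begin{abstract}
Consider a Galois covering of a compact manifold with boundary whose deck group has property (RD), together with a group cocycle of polynomial growth. We give a short proof of the higher Atiyah--Patodi--Singer formula of Gorokhovsky, Moriyoshi and Piazza. The proof works with Schwartz functions of the Dirac operator and needs no $b$-calculus, relative $K$-theory or excision. The interior term is derived from the ordinary local index theorem.
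\end{abstract}

\maketitle

\section{Introduction}

The higher index theorem of Connes and Moscovici \cite{CM} evaluates a group cocycle on the index class of a Dirac operator on a Galois covering of a closed manifold. When there is a boundary, one expects a spectral correction term, as in the theorem of Atiyah, Patodi and Singer \cite{APS}. Lott \cite{Lott} proposed such a term, and Leichtnam and Piazza \cite{LP} proved the resulting formula using superconnections and the $b$-calculus. Wahl \cite{Wahl} gave a heat kernel proof for more general $C^*$-algebras of coefficients. Gorokhovsky, Moriyoshi and Piazza \cite{GMP}, building on \cite{MP}, obtained the formula
\[
\Ind_{(c,\Gamma)}(\D)=\int_{M_0}\AS\wedge\omega_c-\frac12\,\eta_{(c,\Gamma)}(\D_\partial)
\]
with a boundary term written directly in terms of the cocycle $c$ and the Connes--Moscovici idempotents $V_t$ on the cylinder. They construct absolute and relative index classes in a Mishchenko--Fomenko $b$-calculus, identify the two by excision, and extend a relative cyclic cocycle to that calculus. Piazza and Posthuma \cite{PP} follow the same plan for proper actions of Lie groups. Related formulas for delocalized traces and cocycles are proved in \cite{HWW,CWXY}.

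Our purpose is to give a simpler proof of the theorem of \cite{GMP}, under the same hypotheses. We regard the cochains involved as multilinear forms on Schwartz functions of one real variable, into which the Dirac operator is substituted. A single estimate shows that these forms are continuous. This gives a regularized cochain $T$, whose value on the symmetrized idempotent $V_t\oplus V_t^*$ has the eta integrand as its derivative, up to sign. The theorem then amounts to computing two limits.

For $t\to\infty$ we cut off the Gaussian in $V_t$ outside the spectral gap of the boundary operator. The result is still an idempotent, it represents the index class, and it differs from $V_t$ by $O(t^{-\infty})$ in the Schwartz topology. So the limit is given by the higher index. This observation replaces the $b$-parametrix, the relative index class and excision. For $t\to0$ the argument in \cite{GMP} appeals to the symbol computations of \cite{CM,MW}, transferred to the $b$-trace. We obtain the limit instead from Getzler's theorem on the ordinary heat kernel, by a few commutators and a Beta integral.

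Several ingredients are borrowed. The kernel form of the cyclic cocycle and the use of (RD) to extend it come from \cite{CM,Jol}. The finite propagation method is that of \cite{CGT}; it was applied to localized indices by Moscovici and Wu \cite{MW}, to whom the symmetrization of $V_t$ is also due. Functions supported in a spectral gap at infinity were used by Roe \cite[Lemma 2.3]{Roe2} to localize coarse indices. The description of the eta cocycle by a commutator with a step function follows \cite{Roe1,MP}. Apart from standard facts about elliptic operators, $K$-theory and cyclic cocycles, the only result we quote is Getzler's, stated as Theorem \ref{thm:getzler}. From \cite{GMP} we take only definitions.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:cont} contains the continuity estimate. The higher index is defined in Section \ref{sec:index}, and the cochain $T$ in Section \ref{sec:eta}. The two limits are computed in Section \ref{sec:limits}. The index formula, Theorem \ref{thm:main}, is stated and deduced in Section \ref{sec:main}.

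\section{Preliminaries}\label{sec:prelim}

\subsection{Coverings with cylindrical ends}
Let $M_0$ be a compact Riemannian manifold of even dimension $n$ with boundary $N$. Let $E=E^+\oplus E^-$ be a unitary Clifford module with Clifford connection and grading operator $\gamma$. All structures are products near $N$. Let $\tM_0\to M_0$ be a Galois covering with finitely generated group $\Gamma$, and write $\tN=\partial\tM_0$. We put
\[
M=M_0\cup\big((-\infty,0]\times N\big),\qquad
\tM=\tM_0\cup\big((-\infty,0]\times\tN\big),\qquad Z=\RR\times\tN .
\]
The cylindrical coordinate is $r$, extended by $0$ over $\tM_0$. The region $\{r<0\}$ is common to $\tM$ and $Z$, and is called the \emph{end}. The letter $X$ stands for either $\tM$ or $Z$.

Choose a relatively compact Borel fundamental domain in $\tM_0$. Prolonging its part in $\tN$ along the cylinder gives a fundamental domain $F\subset X$. Define $g_x\in\Gamma$ by $x\in g_xF$, fix a word length $|\cdot|$, and set
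\[
w_\Gamma(x,y)=1+|g_x^{-1}g_y|,\qquad w(x,y)=w_\Gamma(x,y)+|r(x)-r(y)|.
\]
These weights are symmetric and $\Gamma$-invariant. Only finitely many translates of $F$ lie within distance $1$ of $F$, so $w\le C(1+\operatorname{dist})$. For an invariant kernel $A$ we write $\Tr_\Gamma A=\int_F\tr A(x,x)\,dx$.

\subsection{Functions of Dirac operators}
Let $D_X$ be the Dirac operator on $X$, and write $\tD=D_\tM$. On the cylinder $D_Z^\pm=\pm\partial_r+\tD_\partial$.

\begin{assumption}\label{ass:gap}
The boundary operator $\tD_\partial$ is $L^2$-invertible.
\end{assumption}

Since $D_Z^2=-\partial_r^2+\tD_\partial^2$, there is $\delta>0$ such that $D_Z$ has no spectrum in $[-\delta,\delta]$.

Let $\cS$ be the Fr\'echet $*$-algebra of expressions $a=f_0+\gamma f_1$, where $f_0,f_1$ are Schwartz functions of $\xi\in\RR$, with the rules $\gamma^*=\gamma$, $\gamma^2=1$ and $\gamma f(\xi)=f(-\xi)\gamma$. Put $\cS^+=\cS\oplus\CC\oplus\CC\gamma$, and call the elements of $\CC\oplus\CC\gamma$ \emph{constants}. The map $a\mapsto a(D_X)$ is a $*$-homomorphism. We write elements of $\cS^+$ as matrices with respect to $e_0=(1+\gamma)/2$ and $e_1=(1-\gamma)/2$.

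For $t>0$ and an even Schwartz function $\zeta$ with $\zeta(0)=1$, the matrix
\begin{equation}\label{eq:P}
P(\zeta,t)=\begin{pmatrix}\zeta^2&\zeta(1-\zeta^2)/(t\xi)\\ t\xi\,\zeta&1-\zeta^2\end{pmatrix}\in e_1+\cS
\end{equation}
is an idempotent. Fix an even real function $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
V_t=P\big(e^{-t^2\xi^2/2},\,t\big),\qquad P_t=P\big(\beta(\xi/\delta)\,e^{-t^2\xi^2/2},\,t\big).
\]
Thus $V_t(D_X)$ is the Connes--Moscovici idempotent of $tD_X$, and $P_t-e_1$ is supported in $(-\delta,\delta)$.

For $a\in\cS$ and $\rho>0$, let $a^{[\rho]}$ be obtained by multiplying the Fourier transforms of $f_0,f_1$ by $\beta(\cdot/\rho)$. Below, $\|a\|$ and $\|a\|'$ denote continuous seminorms on $\cS$, which may change from line to line. We use three standard facts; see \cite{CGT} for the first two.
\begin{itemize}
\item[(S1)] The kernel of $a(D_X)$ is smooth, and
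$\|a(D_X)(\cdot,y)\|_{L^2}+|a(D_X)(y,y)|\le\|a\|$
for all $y$. This is Sobolev embedding in bounded geometry.
\item[(S2)] The section $a^{[\rho]}(D_X)(\cdot,y)$ is supported in the ball $B(y,\rho)$ and depends only on $D_X$ in that ball. This is finite propagation speed.
\item[(S3)] Given $\|\cdot\|$ and $m$, there is $\|\cdot\|'$ such that $\|a-a^{[\rho]}\|\le\rho^{-m}\|a\|'$ for all $\rho\ge1$.
\end{itemize}

\subsection{Group cocycles}
Let $c\in Z^k(\Gamma;\CC)$, $k=2p$, be normalized as in \cite{GMP}. This means that the homogeneous cocycle
$\tilde c(g_0,\dots,g_k)=c(g_0^{-1}g_1,\dots,g_{k-1}^{-1}g_k)$ is alternating.

\begin{assumption}\label{ass:RD}
The cocycle $c$ has polynomial growth, and $\Gamma$ has property \textup{(RD)}: for some $C$ and $m_0$,
\[
\|f\|_{C^*_r\Gamma}\le C\,\|(1+|\cdot|)^{m_0}f\|_{\ell^2}\qquad(f\in\CC\Gamma).
\]
\end{assumption}

Choose a finite partition of unity $\{\chi_i\}$ on $M$, with $\sqrt{\chi_i}$ smooth, and sections $\mathbf s_i$ of the covering near $\operatorname{supp}\chi_i$, all of product form on the end. Let $h$ be the sum of the lifts of the $\chi_i$ by the $\mathbf s_i$, and put $h_g(x)=h(g^{-1}x)$. Then $\sum_gh_g=1$. These functions are independent of $r$ on the end, so they are also defined on $Z$. The invariant form
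\[
\omega_c=\sum\tilde c(1,g_1,\dots,g_k)\,dh_{g_1}\wedge\dots\wedge dh_{g_k}
\]
descends to $M$. We also need the function on $X^{k+1}$ given by
\[
\phi(x_0,\dots,x_k)=\sum\tilde c(g_0,\dots,g_k)\,h_{g_0}(x_0)\cdots h_{g_k}(x_k).
\]
Like $\tilde c$, it is invariant, is alternating and satisfies the cocycle identity. If $h_g(x)\ne0$ then $g^{-1}g_x$ lies in a fixed finite set, so for some $m$
\begin{equation}\label{eq:growth}
|\phi(x_0,\dots,x_k)|\le C\prod_{i=1}^kw_\Gamma(x_{i-1},x_i)^m.
\end{equation}
Moreover,
\begin{equation}\label{eq:phi}
\phi(x_0,\dots,x_k)=\sum\tilde c(1,g_1,\dots,g_k)\prod_{i=1}^k\big(h_{g_i}(x_i)-h_{g_i}(x_{i-1})\big).
\end{equation}
Indeed, since $\tilde c$ is alternating, the factors with $i\ge1$ in the definition of $\phi$ may be replaced by these differences. Now insert
$\tilde c(g_0,\dots,g_k)=\sum_j(-1)^j\tilde c(1,g_0,\dots,\widehat{g_j},\dots,g_k)$.
Summation over $g_j$ kills the terms with $j\ge1$, and the term with $j=0$ gives \eqref{eq:phi}.

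Finally, we put
\[
\const_k=(-1)^p\frac{(2p)!}{p!},\qquad
\AS=(-1)^p(2\pi i)^{-n/2}\big[\widehat A(M)\wedge\ch(E/S)\big]_{n-k},
\]
with the characteristic forms and Clifford conventions of \cite{BGV}. The constant in $\AS$ is left implicit in \cite{GMP}; it is the one for which the formula holds on closed manifolds.

\section{Continuity properties of trace densities}\label{sec:cont}

For a measurable $\Gamma$-invariant kernel $A$ on $X$, let $|A|$ be the scalar kernel of its pointwise Hilbert--Schmidt norms, and set
\[
\nu_m(A)=\|w_\Gamma^mA\|_{L^2(X\times F)},\qquad
\kappa_m(A)=\sup_y\|(w^mA)(\cdot,y)\|_{L^2(X)}.
\]
By invariance, $\nu_m(A^*)=\nu_m(A)$. Property (RD) is used only through the following lemma.

\begin{lemma}\label{lem:RD}
The operator norm of $|A|$ on $L^2(X)$ is at most $C\nu_{m_0}(A)$, and also at most $C\kappa_{m_0+2}(A)$.
\end{lemma}

\begin{proof}
Put $f(g)=\|A\|_{L^2(gF\times F)}$. The block of $|A|$ from $L^2(g'F)$ to $L^2(gF)$ has norm at most $f(g'^{-1}g)$. So the norm of $|A|$ is at most that of convolution by $f$ on $\ell^2\Gamma$, and (RD) gives the first bound.

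For the second, let $X_j=\{j\le r<j+1\}$. The volumes of the sets $F\cap X_j$ are bounded, so
\[
\nu_{m_0}(1_{X_i}A\,1_{X_j})\le C(1+|i-j|)^{-2}\kappa_{m_0+2}(A).
\]
Apply the first bound to these blocks and sum over $i-j$.
\end{proof}

Call a measurable function $\psi$ on $X^{l+1}$ \emph{tempered} if $|\psi|\le C\prod_{i=1}^lw(x_{i-1},x_i)^m$ for some $C$ and $m$. For $a_0,\dots,a_l\in\cS$ and $A_i=a_i(D_X)$, define the density
\[
\mu^X_\psi(a_0,\dots,a_l)(x_0)=\int_{X^l}\psi(x_0,\dots,x_l)\tr\big(A_0(x_0,x_1)\cdots A_l(x_l,x_0)\big)\,dx_1\cdots dx_l .
\]
If $\psi$ is $\Gamma$-invariant, the density descends to $X/\Gamma$.

\begin{proposition}\label{prop:cont}
Let $\psi$ be tempered.
\begin{enumerate}
\item The integral converges absolutely, and for all $x\in X$
\[
|\mu_\psi^X(a_0,\dots,a_l)(x)|\le\|a_0\|\cdots\|a_l\|.
\]
\item Suppose that $\psi$ is given on both $\tM$ and $Z$, with the same values when all its arguments lie in the end. Then for $x$ in the end
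\[
\big|(\mu_\psi^\tM-\mu_\psi^Z)(a_0,\dots,a_l)(x)\big|\le(1+|r(x)|)^{-2}\,\|a_0\|\cdots\|a_l\|.
\]
\end{enumerate}
Part \textup{(1)} also holds on a closed manifold, with the trivial group and $w=1$.
\end{proposition}

\begin{proof}
By (S2), outside $B(y,\rho)$ the section $a(D_X)(\cdot,y)$ equals $(a-a^{[\rho]})(D_X)(\cdot,y)$. By (S1) and (S3), its $L^2$-norm there is at most $\rho^{-m-1}\|a\|$ for $\rho\ge1$. Summing over dyadic shells gives $\kappa_m(a(D_X))\le\|a\|'$, for every $m$.

For $l=0$, (1) is part of (S1). For $l\ge1$ put $K_i=w^m|A_i|$. The integral of the absolute value is at most
\begin{equation}\label{eq:CS}
C\,\|K_0(x,\cdot)\|_{L^2}\,\|K_1\|_{\rm op}\cdots\|K_{l-1}\|_{\rm op}\,\|K_l(\cdot,x)\|_{L^2}.
\end{equation}
The outer factors are bounded by $\kappa_m(A_0^*)$ and $\kappa_m(A_l)$. By Lemma \ref{lem:RD}, the others are bounded by $C\kappa_{m+m_0+2}(A_i)$. This proves (1).

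In (2) we may assume, by (1), that $\rho=|r(x)|/(l+1)\ge1$. By (S2), the two densities agree at $x$ on the arguments $a_i^{[\rho]}$. By (1) and (S3), replacing each $a_i$ by $a_i^{[\rho]}$ changes them by at most $\rho^{-2}\prod\|a_i\|'$.
\end{proof}

\section{Index classes and higher indices}\label{sec:index}

\subsection{The cyclic cocycle $\tau_c$}
Let $\cK\cong C_r^*\Gamma\otimes\mathbb K(L^2(F,E))$ be the algebra of compact operators on the Mishchenko--Fomenko module. We represent the operators on this module faithfully on $L^2(\tM,E)$. Functions of the Mishchenko--Fomenko Dirac operator $\D$ then become the same functions of $\tD$.

Let $\cH$ be the space of invariant kernels on $\tM$ for which all $\nu_m$ are finite. For $A_i\in\cH$ put
\begin{equation}\label{eq:tau}
\tau_c(A_0,\dots,A_k)=\int_{F\times\tM^k}\phi(x_0,\dots,x_k)\tr\big(A_0(x_0,x_1)\cdots A_k(x_k,x_0)\big).
\end{equation}
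When $k=0$ this is $c\Tr_\Gamma$, and in that case we also require the elements of $\cH$ to be of $\Gamma$-trace class. The next lemma is a form of the argument in \cite[\S6]{CM}.

\begin{lemma}\label{lem:H}
The space $\cH$ is a dense subalgebra of $\cK$, the inclusion induces an isomorphism on $K_0$, and $\tau_c$ is a cyclic cocycle on $\cH$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:RD}, each $A\in\cH$ is the norm limit of its truncations to the sets $\{w_\Gamma\le j\}$, so $A\in\cK$. The space $\cH$ is dense because it contains $\CC\Gamma\otimes(\text{finite rank operators})$.

Let $\ell$ be multiplication by $1+|g_x|$. Let $\cB$ consist of those $B\in\cK$ for which all $\ad_\ell^j(B)$ are bounded, that is, for which $e^{iu\ell}Be^{-iu\ell}$ is norm smooth in $u$. This algebra is stable under holomorphic functional calculus. It contains $\cH$, by Lemma \ref{lem:RD} and the inequality $|\ell(x)-\ell(y)|\le w_\Gamma(x,y)$. The identities
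\[
\nu_m(A)=\|\ell^mA1_F\|_{\rm HS},\qquad \ell^mB=\sum_j\binom mj\ad_\ell^j(B)\,\ell^{m-j}
\]
show that $\cH$ is a left ideal in $\cB$. Writing a holomorphic function that vanishes at $0$ as $f(z)z$, we see that $\cH$ is also stable under holomorphic functional calculus. The same holds for matrices, so $K_0(\cH)\cong K_0(\cK)$.

For $k>0$, use \eqref{eq:growth} and integrate \eqref{eq:CS} over $F$, with $K_i=w_\Gamma^m|A_i|$. By Cauchy--Schwarz and Lemma \ref{lem:RD}, \eqref{eq:tau} converges absolutely and is at most $C\prod\nu_{m+m_0}(A_i)$ in modulus. It is the integral of an invariant function over $\tM^{k+1}/\Gamma$. Hence it is cyclic because $\phi$ is alternating, and it is a Hochschild cocycle because $\phi$ satisfies the cocycle identity.
\end{proof}

The pairing with $\tau_c$ is therefore a homomorphism $K_0(\cK)\to\CC$. For an idempotent $P\in e_1+\cH$ it is given by
\[
\langle[P]-[e_1],\tau_c\rangle=\const_k\tau_c(P-e_1,\dots,P-e_1).
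\]

\subsection{The index class}
Recall the Connes--Skandalis description of the index \cite[II.9.$\alpha$]{Co}. If $\D^+$ has a parametrix $Q$ with remainders $S_+=1-Q\D^+$ and $S_-=1-\D^+Q$ in $\cK$, then
\begin{equation}\label{eq:ind}
\Ind(\D)=\left[\begin{pmatrix}S_+^2&S_+(1+S_+)Q\\S_-\D^+&1-S_-^2\end{pmatrix}\right]-[e_1]\in K_0(\cK).
\end{equation}
This class does not depend on $Q$, and is unchanged if $\D$ is replaced by $t\D$.

\begin{proposition}\label{prop:index}
If $a\in\cS$ is supported in $(-\delta,\delta)$, then $a(\tD)\in\cH$. The index class is defined, and for every $t>0$
\[
\Ind(\D)=[P_t(\tD)]-[e_1]=[P_t^*(\tD)]-[e_1].
\]
\end{proposition}

\begin{proof}
With $\psi=w_\Gamma^{2m}$ we have $\nu_m(a(\tD))^2=\int_M\mu_\psi^\tM(a^*,a)$. Since $a(D_Z)=0$, this is finite by Proposition \ref{prop:cont}. Moreover $a$ is a product of two elements supported in $(-\delta,\delta)$, so $a(\tD)$ is of $\Gamma$-trace class.

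Let $\zeta=\beta(\xi/\delta)e^{-t^2\xi^2/2}$. The function $(1-\zeta)/(t\xi)$ of $\D$ gives a parametrix for $t\D^+$. Its remainders are the diagonal blocks of $\zeta(\tD)\in\cH$, and the idempotent in \eqref{eq:ind} is exactly $P_t(\tD)$. Finally, an idempotent in a $C^*$-algebra has the same $K$-class as its adjoint.
\end{proof}

\begin{definition}
The higher index associated to $c$ is $\Ind_{(c,\Gamma)}(\D)=\langle\Ind(\D),\tau_c\rangle$.
\end{definition}

\begin{remark}\label{rem:compare}
This is the higher index of \cite{GMP}. There an invariant kernel $A$ is converted into a matrix $\theta(A)=\sum_gA(g)\,g$ of operators on $M$, where
\[
A(g)_{ij}(x,y)=\sqrt{\chi_i(x)}\,A(\mathbf s_ix,\,g\,\mathbf s_jy)\sqrt{\chi_j(y)},
\]
and the cocycle is $\sum_{g_0\cdots g_k=1}\Tr\big(A_0(g_0)\cdots A_k(g_k)\big)\,c(g_1,\dots,g_k)$. The trace in this sum equals
\[
\int_{\tM^{k+1}}h(y_0)\cdots h(y_k)\tr\big(A_0(y_0,g_0y_1)\cdots A_k(y_k,g_ky_0)\big),
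\]
and the substitution $x_i=g_0\cdots g_{i-1}y_i$ turns the sum into \eqref{eq:tau}. The index class in \cite{GMP} is \eqref{eq:ind} for a parametrix with residual remainders. Residual kernels are smooth, decay exponentially along the end, and take values in the Connes--Moscovici algebra, on which the weighted $\ell^2$-norms are continuous \cite[Lemma 6.4]{CM}. They therefore belong to $\cH$, and Lemma \ref{lem:H} shows that the two numbers agree.
\end{remark}

\section{The regularized cochain and the eta cocycle}\label{sec:eta}

For $a_0,\dots,a_k\in\cS$ we define
\[
T(a_0,\dots,a_k)=\int_M\big(\mu_\phi^\tM-1_{\{r<0\}}\,\mu_\phi^Z\big)(a_0,\dots,a_k).
\]
By Proposition \ref{prop:cont}, this is a continuous multilinear form. We extend it to $\cS^+$ by discarding the constant part of each argument.

Let $\Phi(A_1,\dots,A_k)$ be the invariant operator whose kernel at $(x_0,x_k)$ is
\[
\int\phi(x_0,\dots,x_k)\,A_1(x_0,x_1)\cdots A_k(x_{k-1},x_k)\,dx_1\cdots dx_{k-1};
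\]
for $k=0$ it is the scalar $c$. Since $k$ is even, $\phi$ is cyclically symmetric, and so
\[
\mu_\phi^X(a_0,\dots,a_k)(x)=\tr\big(A_0\Phi(A_1,\dots,A_k)\big)(x,x),\qquad A_i=a_i(D_X).
\]
For operators of finite propagation, \eqref{eq:phi} gives the locally finite sum
\begin{equation}\label{eq:Phi}
\Phi(A_1,\dots,A_k)=\sum\tilde c(1,g_1,\dots,g_k)\,[A_1,h_{g_1}]\cdots[A_k,h_{g_k}].
\end{equation}

The \emph{eta cocycle} is defined on $\cS^+$, with $B_i=a_i(D_Z)$, by
\begin{equation}\label{eq:sigma}
\sigma_c(a_0,\dots,a_{k+1})=\int_{\{0\}\times N}\tr\big(B_0\,\Phi(B_1,\dots,B_k)\,[B_{k+1},r]\big)(x,x).
\end{equation}
It vanishes if an argument other than $a_0$ is constant. On $\cS$ the integrand is $\mu^Z_\psi$ for the tempered function $\psi=\phi(x_1,\dots,x_{k+1})(r(x_0)-r(x_{k+1}))$, and a constant $a_0$ merely removes one integration. So $\sigma_c$ is continuous by Proposition \ref{prop:cont}.

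Let $\widehat B(\lambda)$ be the Fourier transform in $r$ of a translation invariant operator. Then $\widehat{[B,r]}=-i\partial_\lambda\widehat B$. Fourier inversion and the substitution of Remark \ref{rem:compare} turn \eqref{eq:sigma} into
\[
-\frac i{2\pi}\sum_{g_0\cdots g_{k+1}=1}c(g_1,\dots,g_k)\int_\RR\Tr\big(\widehat B_0(g_0)\cdots\widehat B_k(g_k)\,\partial_\lambda\widehat B_{k+1}(g_{k+1})\big)\,d\lambda ,
\]
which is the eta cocycle of \cite[\S5]{GMP} evaluated on the $\theta(B_i)$.

\begin{lemma}\label{lem:b}
We have $bT=\sigma_c$ on $\cS^+$, where
\[
bT(a_0,\dots,a_{k+1})=\sum_{i=0}^k(-1)^iT(\dots,a_ia_{i+1},\dots)-T(a_{k+1}a_0,a_1,\dots,a_k).
\]
\end{lemma}

\begin{proof}
By continuity and (S3), we may assume that the nonconstant parts of the $a_i$ have compactly supported Fourier transforms. Put $A_i=a_i(\tD)$, let $1_L$ be the indicator function of $\{r\ge-L\}$, and set $T_L=\int_M1_L\,\mu_\phi^\tM$. By (S2), on given arguments of this kind and for large $L$,
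\[
T_L=T+L\,T_Z,\qquad T_Z=\int_{\{0\}\times N}\mu_\phi^Z .
\]
We also have $T_L(a_0,\dots,a_k)=\Tr_\Gamma(1_LA_0\Phi(A_1,\dots,A_k))$. For $k>0$ this expression vanishes if an argument is constant, because constants commute with the $h_g$ and the kernel of $\Phi$ vanishes on the diagonal. For $k=0$ we need it only on commutators, which lie in $\cS$.

Put $G=A_0\Phi(A_1,\dots,A_k)$. By \eqref{eq:Phi} and the Leibniz rule, the sum defining $bT_L(a_0,\dots,a_{k+1})$ telescopes to
\[
\Tr_\Gamma\big(1_L[G,A_{k+1}]\big)=\int_F\int_\tM\tr\big(G(x,y)A_{k+1}(y,x)\big)\big(1_L(x)-1_L(y)\big)\,dy\,dx .
\]
The integrand is supported within a fixed distance of $\{r=-L\}$. For large $L$ we may therefore use the translation invariant kernels on $Z$. Integrating $1_L(x)-1_L(y)$ over simultaneous translations of $x$ and $y$ gives $r(x)-r(y)$, so the integral equals \eqref{eq:sigma}. Thus $bT+L\,bT_Z=\sigma_c$ for all large $L$, and hence $bT=\sigma_c$.
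\end{proof}

For a smooth path $q_t$ of idempotents in $\cS^+$, write $T(q_t)=T(q_t,\dots,q_t)$ and
\begin{equation}\label{eq:Sigma}
\Sigma_c(q_t)=\sum_{i=0}^k(-1)^i\sigma_c\big(q_t-\tfrac12,\underbrace{q_t,\dots,q_t}_i,[\dot q_t,q_t],\underbrace{q_t,\dots,q_t}_{k-i}\big).
\end{equation}
Both expressions extend additively to direct sums. The following is the usual transgression formula (compare \cite{GS}).

\begin{proposition}\label{prop:trans}
We have $\frac d{dt}T(q_t)=-\Sigma_c(q_t)$.
\end{proposition}

\begin{proof}
Put $S=q-\frac12$. Then $S^2=\frac14$ and $[\dot q,q]S=-S[\dot q,q]=\frac12\dot q$. We may replace the arguments $q$ by $S$ on both sides. Let $T_i$ be the value of $T(S,\dots,\dot q,\dots,S)$ with $\dot q$ in slot $i\in\{0,\dots,k\}$, and put $T_{k+1}=T_0$. Expand the $i$-th summand of \eqref{eq:Sigma} using $\sigma_c=bT$. Terms containing $S^2$ vanish, and the two remaining terms give $-\frac12(T_i+T_{i+1})$. The sum over $i$ is $-\sum_{i=0}^kT_i=-\frac d{dt}T(q_t)$.
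\end{proof}

\section{Large and short time limits}\label{sec:limits}

From now on $p_t=V_t\oplus V_t^*$.

\subsection{Large time}

\begin{proposition}\label{prop:large}
We have $\lim_{t\to\infty}\const_kT(p_t)=2\Ind_{(c,\Gamma)}(\D)$.
\end{proposition}

\begin{proof}
Since $P_t(D_Z)=e_1$, the cylinder term in $T(P_t)$ vanishes. So Proposition \ref{prop:index} gives $\const_kT(P_t)=\Ind_{(c,\Gamma)}(\D)$ for every $t$.

The difference $V_t-P_t$ vanishes on a fixed neighbourhood of $\xi=0$, and each of its entries contains the factor $e^{-t^2\xi^2/2}$. Hence all its seminorms are $O(t^{-\infty})$. Each seminorm of $V_t-e_1$ grows at most polynomially in $t$. As $T$ is continuous and multilinear, $T(V_t)-T(P_t)\to0$. The same argument applies to the adjoints.
\end{proof}

\subsection{Short time on a closed manifold}
In this subsection $D$ is the Dirac operator of a graded Clifford module $E$ on a closed manifold $Y$ of dimension $n$. Getzler's filtration of the differential operators gives order $1$ to covariant derivatives and to Clifford multiplications $\cl(v)$ by $1$-forms, and order $0$ to endomorphisms commuting with the Clifford action. It dominates the usual order. The Lichnerowicz formula
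\[
D^2=\nabla^*\nabla+\cl(F^{E/S})+\tfrac14\mathrm{scal}
\]
shows, for a function $f$ and a $1$-form $v$, that
\begin{equation}\label{eq:orders}
\begin{aligned}
&D,\quad D^2,\quad [D^2,\cl(v)]&&\text{have Getzler order}\le2,\\
&[D^2,f],\quad [[D^2,f],\cl(v)]&&\text{have Getzler order}\le1.
\end{aligned}
\end{equation}

We quote the local index theorem in the following form; see \cite{Ge}, \cite[Chapter 4]{BGV} and, for part (1), \cite[\S\S1--2]{Po}. The underlying statements are local, and $E$ is locally a twisted spinor bundle.

\begin{theorem}[Getzler]\label{thm:getzler}
As $u\downarrow0$:
\begin{enumerate}
\item $\Str(Qe^{-uD^2})=O(u^{-m/2})$ for every differential operator $Q$ of Getzler order $\le m$;
\item $u^p\Str(\cl(\omega)e^{-uD^2})\to(2\pi i)^{-n/2}\int_Y\widehat A(Y)\wedge\ch(E/S)\wedge\omega$ for every $2p$-form $\omega$.
\end{enumerate}
\end{theorem}

Put $\sD=tD$ and $H=\sD^2$, and give $t$ the order $-1$. A \emph{word} is a product $Q_0e^{-s_0H}\cdots Q_le^{-s_lH}$. Here each $Q_i$ is a differential operator times a power of $t$, the $s_i$ are nonnegative, and $\sum s_i$ stays in a compact subset of $(0,\infty)$. The \emph{order} of the word is the sum of the Getzler orders of the $Q_i$.

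\begin{lemma}\label{lem:words}
The supertrace of a word of order $\le m$ is $O(t^{-m})$ as $t\downarrow0$, uniformly in the $s_i$.
\end{lemma}

\begin{proof}
We may assume that the $Q_i$ do not involve $t$. We induct on $l$, the case $l=0$ being Theorem \ref{thm:getzler}(1). Apply to $e^{-s_0H}Q_1$ the Taylor formula
\begin{multline*}
e^{-sH}Q=\sum_{j=0}^n\frac{(-s)^j}{j!}\ad_H^j(Q)\,e^{-sH}\\
+\frac{(-s)^{n+1}}{n!}\int_0^1(1-v)^n\,e^{-vsH}\ad_H^{n+1}(Q)\,e^{-(1-v)sH}\,dv .
\end{multline*}
Since $H$ has order $0$, the sum produces shorter words of order $\le m$.

Since $D^2$ has scalar principal symbol, the remainder produces $t^{2n+2}$ times words whose usual differential orders add up to at most $m+n+1$. All heat factors are uniformly bounded on each Sobolev space. The one with the largest time gains $m+2n+2$ derivatives with norm $O(t^{-m-2n-2})$. Such a word therefore maps $L^2$ to the Sobolev space of order $n+1$ with norm $O(t^{-m-2n-2})$. The inclusion of that space in $L^2$ is of trace class, so the remainder contributes $O(t^{-m})$.
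\end{proof}

Fix $\chi\in C^\infty(Y)$, finitely many $f_i\in C^\infty(Y)$, and alternating constants $c_{i_1\dots i_k}$. In analogy with \eqref{eq:Phi}, put
\begin{align*}
\Phi(A_1,\dots,A_k)&=\sum c_{i_1\dots i_k}[A_1,f_{i_1}]\cdots[A_k,f_{i_k}],\\
\omega&=\sum c_{i_1\dots i_k}\,df_{i_1}\wedge\dots\wedge df_{i_k}.
\end{align*}
Let $\varepsilon_i$ be generators of an exterior algebra, commuting with all operators. The formula $\dd A=\sum_i[A,f_i]\varepsilon_i$ defines a derivation, graded with respect to the $\varepsilon$-degree, and $\dd^2=0$. Set
\[
\langle A\,\varepsilon_{i_1}\cdots\varepsilon_{i_k}\rangle=c_{i_1\dots i_k}\Str(\chi A),
\]
so that $\langle A_0\,\dd A_1\cdots\dd A_k\rangle=\Str(\chi A_0\Phi(A_1,\dots,A_k))$. This functional vanishes on the image of $\dd$, because the $f_i$ commute with $\chi$ and $\gamma$.

Let $\alpha=\dd\sD=t\sum_i\cl(df_i)\varepsilon_i$. By \eqref{eq:orders}, we may count $\sD$, $\alpha$ and $\dd H$ as having orders $1$, $0$ and $-1$. Each of the expressions
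\begin{gather}
\sD^2=H,\qquad \sD\alpha+\alpha\sD=\dd H,\qquad[\sD,\dd H]=[H,\alpha],\label{eq:rel1}\\
[H,\alpha],\qquad[H,\chi],\qquad\alpha\,\dd H+\dd H\,\alpha\label{eq:rel2}
\end{gather}
has order smaller than the sum of the orders of its two factors. Explicitly, the orders are at most $0,-1,-1$ in the first line and $-1,-1,-2$ in the second. We also use Duhamel's formula
\begin{equation}\label{eq:duhamel}
[e^{-sH},Q]=-\int_0^se^{-vH}[H,Q]\,e^{-(s-v)H}\,dv .
\end{equation}
It shows that $\dd e^{-sH}$ has order $-1$, and that heat factors commute with $\alpha$ and $\chi$ modulo lower order.

\begin{lemma}\label{lem:model}
Fix $j\in\{0,\dots,k\}$. Let $A_j=e^{-s_jH}$, let $A_i=\sD e^{-s_iH}$ for $i\ne j$, and put $s=\sum s_i$. Then
\[
\lim_{t\downarrow0}\,\langle A_0\,\dd A_1\cdots\dd A_k\rangle=(-1)^{j+p}\frac{s_j}{s^{p+1}}\int_Y\chi\,\AS\wedge\omega ,
\]
uniformly for $s_i\ge0$ with $s$ in a compact subset of $(0,\infty)$.
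\end{lemma}

\begin{proof}
We have $\langle e^{-sH}\alpha^k\rangle=t^{2p}\Str(\cl(\chi\omega)e^{-st^2D^2})$. By Theorem \ref{thm:getzler}(2), it is therefore enough to prove
\begin{equation}\label{eq:reduce}
\langle A_0\,\dd A_1\cdots\dd A_k\rangle=(-1)^j\frac{s_j}s\,\langle e^{-sH}\alpha^k\rangle+O(t).
\end{equation}
This is trivial for $k=0$, so let $k>0$. If $j=0$, first rewrite the left side as $-\langle(\dd A_0)A_1\,\dd A_2\cdots\dd A_k\rangle$. In every case the undifferentiated factor now contains $\sD$.

Expand $\dd A_i=\alpha e^{-s_iH}+\sD\,\dd e^{-s_iH}$ for $i\ne j$, and apply \eqref{eq:duhamel} to each differentiated heat factor. We obtain integrals of words of order $0$. By Lemma \ref{lem:words}, words of lower order contribute $O(t)$ and may be dropped. If a word contains two factors $\sD$, the relations \eqref{eq:rel1} let us bring them together, and then the order drops. So only the term with $k-1$ factors $\alpha$ remains. It contains one $\sD$ and one $\dd H$, the latter coming from $\dd A_j$.

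In this term, move the heat factors lying to the right of $\dd H$ to the right end. Move the others to the left and around the trace. The integrand in \eqref{eq:duhamel} then no longer depends on $v$, and the integral gives the factor $-s_j$. Finally, if $j\ge1$, move $\dd H$ to the left past $j-1$ factors $\alpha$ using \eqref{eq:rel2}. If $j=0$, move it to the right past $\sD$. In both cases
\[
\langle A_0\,\dd A_1\cdots\dd A_k\rangle=(-1)^js_j\,W+O(t),\qquad W=\langle\sD\,\dd H\,\alpha^{k-1}e^{-sH}\rangle .
\]
The special case $j=0$, $s_0=s$, $s_1=\dots=s_k=0$ reads $\langle e^{-sH}\alpha^k\rangle=sW+O(t)$. Eliminating $W$ gives \eqref{eq:reduce}.
\end{proof}

\begin{proposition}\label{prop:local}
Let $R=(V_t-e_1)(D)$. Then
\[
\lim_{t\downarrow0}\const_k\Tr\big(\chi R\,\Phi(R,\dots,R)+\chi R^*\Phi(R^*,\dots,R^*)\big)=2\int_Y\chi\,\AS\wedge\omega .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:P},
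\[
R=\begin{pmatrix}G&U_1\\U_2&-G\end{pmatrix},\qquad
G=e^{-H},\quad U_1=\int_{1/2}^{3/2}\sD e^{-vH}dv,\quad U_2=\sD e^{-H/2},
\]
and $R^*$ is obtained by exchanging $U_1$ and $U_2$. The upper left entry of $R(\dd R)^k$ is the restriction to $E^+$ of a polynomial $\Pi$ in $G,U_1,U_2$ and their differentials. Each monomial has an even number of factors of type $U$, hence an odd number of type $G$. It follows that the lower right entry of $R^*(\dd R^*)^k$ is the restriction of $-\Pi$ to $E^-$. These two entries together contribute the supertrace $\langle\Pi\rangle$. The other two diagonal entries contribute the same expression with $U_1$ and $U_2$ exchanged.

A monomial with $m$ factors of type $G$ has order $1-m$, so by Lemma \ref{lem:words} only $m=1$ matters. There are $k+1$ such monomials in $\Pi$. The one with $G$ in slot $j$ has the sign $(-1)^j$, and contains $p$ factors of type $U_1$ and $p$ of type $U_2$. By Lemma \ref{lem:model}, its contribution tends to $(-1)^pI\int_Y\chi\,\AS\wedge\omega$, where
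\[
I=\int_{[1/2,3/2]^p}\frac{dv_1\cdots dv_p}{(1+\frac p2+v_1+\dots+v_p)^{p+1}} .
\]
Using $s^{-p-1}=\frac1{p!}\int_0^\infty x^pe^{-sx}dx$, we find
\[
I=\frac1{p!}\int_0^\infty e^{-x}(e^{-x}-e^{-2x})^p\,dx=\frac1{p!}\int_0^1y^p(1-y)^p\,dy=\frac{p!}{(2p+1)!}.
\]
There are $2(2p+1)$ equal contributions in all, and $(2p+1)(-1)^pI=1/\const_k$.
\end{proof}

\subsection{Short time on the covering}

\begin{proposition}\label{prop:short}
We have $\lim_{t\downarrow0}\const_kT(p_t)=2\int_{M_0}\AS\wedge\omega_c$.
\end{proposition}

\begin{proof}
Put $a_t=V_t-e_1$ and $\mu_t^X=\mu_\phi^X(a_t,\dots,a_t)+\mu_\phi^X(a_t^*,\dots,a_t^*)$. Since $a_t(\xi)=a_1(t\xi)$, we have $\widehat{a_t}=t^{-1}\widehat{a_1}(\cdot/t)$. So each seminorm of $a_t$ is bounded by a power of $1/t$, while for fixed $\rho>0$ all seminorms of $a_t-a_t^{[\rho]}$ are $O(t^\infty)$. By Proposition \ref{prop:cont}, replacing $a_t$ by $a_t^{[\rho]}$ changes the densities, and also $T(p_t)$, by $O(t^\infty)$.

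We first claim that for $\chi\in C_c^\infty(X)$,
\begin{equation}\label{eq:weak}
\const_k\int_X\chi\,\mu_t^X\longrightarrow2\int_X\chi\,\AS\wedge\omega_c .
\end{equation}
By a partition of unity, we may assume that $\chi$ is supported in a small open ball. Over this ball $E$ is a twisted spinor bundle, and only finitely many $h_g$ are nonzero. Embed the ball in a sphere $Y$, and extend the metric, the Clifford module and these functions to $Y$. For small $\rho$, (S2) and \eqref{eq:phi} show that the densities formed from $a_t^{[\rho]}$ on $X$ and on $Y$ agree on $\operatorname{supp}\chi$. So \eqref{eq:weak} follows from Proposition \ref{prop:local}.

Now let $\chi\in C_c^\infty(M)$ be a function of $r$ equal to $1$ on $\{r\ge-1\}$. Choose $\chi_Z\in C_c^\infty(\RR)$ with $\int_\RR\chi_Z\,dr=\int_{-\infty}^0\chi\,dr$. If $(k+1)\rho<1$, the densities formed from $a_t^{[\rho]}$ on $\tM$ and on $Z$ agree on $\{r\le-1\}$. Since $\mu_t^Z$ is independent of $r$, we get
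\[
T(p_t)=\int_\tM h\,\chi\,\mu_t^\tM-\int_Zh\,\chi_Z(r)\,\mu_t^Z+O(t^\infty).
\]
Apply \eqref{eq:weak} to both terms. On $Z$ and on the end, the $n$-form $\AS\wedge\omega_c$ is pulled back from $N$ and hence vanishes. Only the integral over $M_0$ remains.
\end{proof}

\section{The higher Atiyah--Patodi--Singer formula}\label{sec:main}

\begin{definition}
The higher eta invariant associated to $c$ is the improper integral
\[
\eta_{(c,\Gamma)}(\D_\partial)=\const_k\int_0^\infty\Sigma_c(p_t)\,dt,\qquad p_t=V_t\oplus V_t^*,
\]
with $\Sigma_c$ as in \eqref{eq:Sigma}.
\end{definition}

This is the invariant of \cite[\S7]{GMP}, namely the boundary term of the relative pairing used there. It is the value of $\sigma_c$ on the transgression chain $\operatorname{Tch}$ of \cite[\S2.3]{GMP}, for the path $\theta(p_t(D_Z))$ run from $t=\infty$ to $t=0$. The formulas displayed in \cite[\S7]{GMP} omit the signs $(-1)^i$ and the shift by $\frac12$ that occur in $\operatorname{Tch}$; we have written them out in \eqref{eq:Sigma}.

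\begin{theorem}\label{thm:main}
Let $M_0$ be a compact even dimensional Riemannian manifold with boundary, carrying a graded unitary Clifford module with Clifford connection, all of product type near the boundary. Let $\tM_0\to M_0$ be a Galois covering whose group $\Gamma$ is finitely generated and has property \textup{(RD)}, and suppose that $\tD_\partial$ is $L^2$-invertible. Then, for every normalized cocycle $c\in Z^{2p}(\Gamma;\CC)$ of polynomial growth, the higher index is well defined, the integral defining the higher eta invariant converges, and
\[
\Ind_{(c,\Gamma)}(\D)=\int_{M_0}\AS\wedge\omega_c-\frac12\,\eta_{(c,\Gamma)}(\D_\partial).
\]
\end{theorem}

\begin{proof}
The higher index is well defined by Lemma \ref{lem:H} and Proposition \ref{prop:index}. For $0<u<v$, Proposition \ref{prop:trans} gives
\[
\const_k\int_u^v\Sigma_c(p_t)\,dt=\const_kT(p_u)-\const_kT(p_v).
\]
As $u\downarrow0$, the first term on the right tends to $2\int_{M_0}\AS\wedge\omega_c$ by Proposition \ref{prop:short}. As $v\to\infty$, the term $\const_kT(p_v)$ tends to $2\Ind_{(c,\Gamma)}(\D)$ by Proposition \ref{prop:large}. This proves both the convergence and the formula.
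\end{proof}

\end{document}
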